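\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}{\mathsf{1}}
\newcommand{\bst}{\boldsymbol{\theta}}
\newcommand{\bsth}{\hat{\boldsymbol{\theta}}}
\newcommand{\loc}{\hat{\boldsymbol{\theta}}_{\mathrm{loc}}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}
\title{Local Shrinkage Estimators for Unrestricted Normal Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
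\maketitle

\begin{abstract}
We study the estimation of $n$ normal means under squared-error loss when nothing is assumed about the means. James-Stein, cluster-seeking and empirical Bayes estimators learn from the overall distribution of the observations. Their guarantees of a substantial risk reduction end when the means fill a range proportional to $n$. We show that a substantial reduction is still available, and that it comes from the arrangement of nearby observations.

We construct a single estimator that dominates the maximum-likelihood estimator and, uniformly over $\R^n$, comes within $o(n)$ of the best rule that corrects each observation using its neighbours within distance $\ell$, whenever $\ell=o(\log n)$. No estimator can do this for a larger range. More precisely, the minimax excess risk is $n\exp\{-\Theta((\log n/\ell)^{2/3})\}$ for $\ell$ between constant multiples of $(\log n)^{1/4}$ and $\log n$. For means spread over an interval of length proportional to $n$, with an ergodic limiting point process, we determine the optimal risk reduction exactly to first order. The estimator attains it without knowing the process. The reduction is proportional to $n$ unless the process is Poisson.
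\end{abstract}

\begin{IEEEkeywords}
Compound decisions, Empirical Bayes, Minimax estimation, Point processes, Shrinkage estimators
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{S}{uppose} that we observe
\[ \by=\bst+\bw, \]
where $\bst\in\R^n$ is fixed and unknown, and $\bw$ has independent centred Gaussian components of known variance. We rescale so that the variance is $1$. An estimator $\bsth$ is judged by its risk $R(\bst,\bsth):=\E\norm{\bsth(\by)-\bst}^2$. The maximum-likelihood (ML) estimator $\by$ has risk $n$. For $n\ge3$ it is dominated by the James-Stein (JS) estimator \cite{JS}
\begin{equation}\label{eq:JS}
\bsth_{JS}=\Big(1-\frac{n-2}{\norm{\by}^2}\Big)\by,\qquad R(\bst,\bsth_{JS})=n-(n-2)^2\,\E\norm{\by}^{-2}.
\end{equation}
The saving is proportional to $n$ only when $\norm{\bst}^2=O(n)$.

Srinath and Venkataramanan \cite{SV} asked how to obtain a large saving for a wide range of $\bst$ without prior information. Their estimators split the observations into a bounded number of clusters and shrink each cluster towards its own attractor. They found the limiting risk when $\norm{\bst}^2=O(n)$. The most that any such method can hope for is the benchmark of compound decision theory \cite{Robbins,HR}. This is $R_{PE}(\bst)$, the smallest risk at $\bst$ of an estimator that is equivariant under permutations of the coordinates.

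The benchmark $R_{PE}$ cannot be attained over all of $\R^n$. If the $\theta_i$ are drawn independently from $N(0,\tau^2)$ and $\tau\to\infty$, then $R_{PE}(\bst)$ tends to $0$ on average, while no estimator has limiting average risk below $n$. The known guarantees therefore restrict the spread of $\bst$. They leave open what can be gained once the means occupy about $n$ unit intervals.

An example shows that a great deal can be gained. Scatter $n/r$ centres uniformly over an interval, with a fixed small number $\rho$ of centres per unit length. Let $\bst$ list each centre $r$ times, in random order. The histogram of $\by$ is flat on large scales, and the JS-estimator saves only $O(1/n)$. Yet averaging each $y_i$ with the observations close to it gives a risk of about $n/r$. If instead $r=1$, the same averaging is harmful, and if the means repel each other, close observations should be pushed apart. The right use of the neighbours has to be learned from $\by$.

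For $\ell>0$, define the \emph{neighbourhood} of the $i$th observation to be the multiset
\[ \mc N_i^\ell(\by):=\{y_j-y_i:\ j\ne i,\ |y_j-y_i|\le\ell\}. \]
An \emph{$\ell$-local rule} is any measurable real function $g$ of a finite multiset in $[-\ell,\ell]$. It estimates $\theta_i$ by $y_i+g(\mc N_i^\ell(\by))$. Write $R(\bst,g)$ for its risk, and put
\begin{equation}\label{eq:oracle}
R_\ell(\bst):=\inf_g R(\bst,g).
\end{equation}
The rule in \eqref{eq:oracle} may be chosen with full knowledge of $\bst$. The function $R_\ell(\bst)$ is nonincreasing in $\ell$ and lies between $R_{PE}(\bst)$ and $n$. For $\ell=\infty$, local rules are exactly the estimators that are equivariant under permutations and common translations.

We prove the following.
\begin{itemize}
\item One estimator $\loc$ has risk below $n$ at every $\bst$, and risk at most $R_\ell(\bst)+o(n)$ uniformly over $\R^n$ whenever $\ell=o(\log n)$. It also attains $R_{PE}(\bst)+o(n)$ when all but $o(n)$ of the means lie in $o(n)$ unit intervals (Theorem~\ref{thm:upper}).
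\item The range $\ell=o(\log n)$ cannot be enlarged, and the excess risk of $\loc$ has the optimal order on the logarithmic scale (Theorem~\ref{thm:lower}).
\item When the means are spread over a range proportional to $n$, the role of their empirical distribution is taken over by a limiting point process $\Xi$. The estimator saves an explicit amount $J(\Xi)$ per unit length, and for ergodic $\Xi$ no estimator can guarantee more. The saving vanishes only for mixed Poisson processes (Theorem~\ref{thm:limit}).
\end{itemize}

\subsection{Related work}

Nonparametric empirical Bayes estimators aim at the best rule of the form $\hat\theta_i=t(y_i)$; see Zhang \cite{Zhang}, Brown and Greenshtein \cite{BG}, and Jiang and Zhang \cite{JZ}. The optimality theorems of \cite{JZ} allow the range or a moment norm of the means to grow, but require it to stay below $n$ by a power of $\log n$. Polyanskiy and Wu \cite{PW} give lower bounds on the regret. Greenshtein and Ritov \cite{GR}, Han and Niles-Weed \cite{HN}, and Liang and Han \cite{LH} compare this benchmark with $R_{PE}$. For bounded means these works give much smaller regret than we do. Our concern is a guarantee with no restriction on $\bst$. Multiple shrinkage \cite{George,BSG} dominates the ML-estimator in finite samples, with targets fixed in advance.

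Our formulation follows that of universal denoising, where one competes with the best sliding-window rule for an individual sequence \cite{DUDE,SW}. There a window consists of adjacent \emph{indices}, and logarithmic window lengths also appear. Here the indices carry no information. A window consists of nearby \emph{values}, is selected by the noise, and can hold any number of points.

Models with many small clusters arise in record linkage \cite{Miller}. Johndrow, Lum and Dunson \cite{JLD} showed that recovering the clusters is often impossible. Our estimator does not need to recover them. Fisher information for stationary point processes is studied by Erbar et al.\ \cite{EHJM}. The special role of mixed Poisson processes under independent displacements is classical \cite{Liggett,Kallenberg}.

Several tools are borrowed. We estimate losses by the Gaussian randomization used in the coupled bootstrap \cite{OLT}; Ordentlich \cite{Ord} used randomization to combine arbitrary denoisers. We approximate mixtures by sampling, as in channel resolvability \cite{HV}. In crowded regions we use a kernel form of Tweedie's formula, as in \cite{BG}, and compare leave-one-out laws, as in \cite{GR}.

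Section~\ref{sec:est} constructs the estimator and Section~\ref{sec:range} gives the matching lower bound. Section~\ref{sec:limit} treats widely spread means. The theorems are proved in Section~\ref{sec:proofs}, which is followed by concluding remarks. Four lemmas are proved in the appendices.

\subsection{Notation}

The standard normal density is $\phi$, and $w$ denotes a standard normal variable. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. A finite multiset of reals is called a \emph{configuration}. To \emph{perturb} a configuration or a point process is to add an independent standard normal variable to each point. For a local rule $g$, the vector $\bg(\by)$ has components $g(\mc N_i^\ell(\by))$. For $b\ge0$, we write $[a/b]_D$ for $a/b$ clipped to $[-D,D]$, with $0/0=0$. We call $\bst$ \emph{$\kappa$-clustered} if all but at most $\kappa$ of its components lie in a union of $\kappa$ unit intervals.

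\section{A local shrinkage estimator}\label{sec:est}

We first build a finite family that contains a nearly optimal local rule for every $\bst$. We then select from this family using the data.

\subsection{A finite family of local rules}

Fix integers $\ell\ge D\ge D_0$, where $D_0$ is a large absolute constant. Put
\begin{equation}\label{eq:params}
\e=e^{-D^2/4},\qquad K=\lceil e^{6D^2}\rceil,\qquad k=\lceil e^{7D^2}\rceil\ell,\qquad M=\lceil e^{C_1\ell D^3}\rceil,
\end{equation}
where the absolute constant $C_1$ is fixed in Section~\ref{sec:pfapprox}. Call a neighbourhood \emph{crowded} if it has at least $2K$ points in $[-1,1]$.

On crowded neighbourhoods all our rules agree. Let $N_+$ and $N_-$ count the points in $(0,\e]$ and $[-\e,0)$, and set
\begin{equation}\label{eq:gcr}
g_{cr}=[\hat a/\hat b]_D,\qquad \hat a=\frac{N_+-N_-}{\e^2},\qquad \hat b=\frac{N_++N_-}{2\e}.
\end{equation}

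On the other neighbourhoods we match patterns. A \emph{pattern} is a pair $(v,\xi)$, where $v\in[-D,D]$ and $\xi$ is a configuration of at most $k$ points in $[-5\ell,5\ell]$. All these numbers are required to be multiples of $\e/k$. A pattern is a guess at the positions, relative to $y_i$, of $\theta_i$ and of the other nearby means. Let $P_\xi$ be the law of the configuration obtained by perturbing $\xi$ and keeping the points that fall in $[-\ell,\ell]$. Its likelihood is
\[ p_\xi(\{x_1,\dots,x_r\})=\sum_{\pi}\ \prod_{a=1}^r\phi(x_a-\xi_{\pi(a)})\prod_{j\notin\operatorname{im}\pi}\P(|\xi_j+w|>\ell), \]
where $\pi$ runs over injections from $\{1,\dots,r\}$ into the points of $\xi$. A list of at most $M$ patterns $(v_m,\xi_m)$ defines the rule
\begin{equation}\label{eq:dict}
g(\mc N)=\begin{cases} g_{cr}(\mc N)&\text{if $\mc N$ is crowded},\\[2pt]
\big[\sum_m v_m\,p_{\xi_m}(\mc N)\big/\sum_m p_{\xi_m}(\mc N)\big]_D&\text{otherwise.}\end{cases}
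\end{equation}
Let $\mc G(\ell,D)$ be the set of these rules. There are at most $(C\ell k/\e)^{k+1}$ patterns, so for an absolute constant $C_2\ge1$,
\begin{equation}\label{eq:card}
\log|\mc G(\ell,D)|\le e^{C_2\ell D^3}.
\end{equation}
The family does not depend on $n$. The next lemma is the main step of the paper.

\begin{lemma}\label{lem:approx}
For every $n$ and every $\bst\in\R^n$:
\begin{enumerate}
\item Some $g\in\mc G(\ell,D)$ has $R(\bst,g)\le R_\ell(\bst)+CD^2\e n$.
\item If $\bst$ is $\kappa$-clustered with $\kappa\le ne^{-7D^2}$, then every $g\in\mc G(\ell,D)$ has $R(\bst,g)\le R_{PE}(\bst)+CD^2\e n$.
\end{enumerate}
\end{lemma}
The proof is in Section~\ref{sec:pfapprox}.

\subsection{Selecting a rule}

Let $n_0$ be a large absolute constant. For $3\le n<n_0$ we take $\loc=\bsth_{JS}$. For $n\ge n_0$, let $\mc G_n$ consist of the zero rule and all families $\mc G(\ell,D)$ with $C_2\ell D^3\le\frac16\log n$. Then $\log|\mc G_n|\le n^{1/5}$, and each rule in $\mc G_n$ is $(\log n)$-local and bounded by $\log n$.

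Put $\alpha=n^{-3/5}$ and $t=n^{19/20}$. Draw an independent standard normal vector $\bz$, and set
\[ \by^+=\by+\sqrt\alpha\,\bz,\qquad \by^-=\by-\bz/\sqrt\alpha. \]
These two vectors are independent. For $g\in\mc G_n$ let $\bu_g=\bg(\by^+)$. We estimate the change in loss caused by adding $\bu_g$ to $\by$ by
\[ \hat\Delta_g=\norm{\bu_g}^2+2\langle\bu_g,\by^+-\by^-\rangle, \]
and let $\hat g$ be a minimizer. Also define
\[ \gap(\by)=\min\,\max\{|y_{i_1}-y_{i_2}|,\ |y_{i_3}-y_{i_4}|,\ |y_{i_5}-y_{i_6}|\}, \]
where the minimum is over six distinct indices. Consider two randomized estimators.
\begin{itemize}
\item $\bsth_0$ equals $\by+\bu_{\hat g}$ if $\hat\Delta_{\hat g}\le-t$ and $\gap(\by)\le2n$. Otherwise it equals $\by$.
\item $\bsth_1$ draws six distinct indices uniformly at random. It applies the three-dimensional JS-estimator to the orthonormal contrasts $(y_{i_1}-y_{i_2})/\sqrt2$, $(y_{i_3}-y_{i_4})/\sqrt2$, $(y_{i_5}-y_{i_6})/\sqrt2$, and leaves the orthogonal part of $\by$ unchanged.
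\end{itemize}
The proposed estimator is the nonrandomized average
\begin{equation}\label{eq:loc}
\loc=\E\big[(1-\tfrac1n)\,\bsth_0+\tfrac1n\,\bsth_1\ \big|\ \by\big].
\end{equation}
The small gain of $\bsth_1$ pays for the rare mistakes of $\bsth_0$, at every $\bst$.

\begin{lemma}\label{lem:select}
For $n\ge n_0$ and every $\bst\in\R^n$, we have $R(\bst,\loc)<n$ and
\[ R(\bst,\loc)\le\min_{g\in\mc G_n}R(\bst,g)+Cn^{19/20}. \]
\end{lemma}
The proof is in Appendix~\ref{app:select}. We can now state the first main result.

\begin{thm}\label{thm:upper}
For every $n\ge3$ and every $\bst\in\R^n$, the estimator $\loc$ has the following properties.
\begin{enumerate}
\item $R(\bst,\loc)<n$.
\item For every $\ell>0$,
\[ R(\bst,\loc)\le R_\ell(\bst)+Cn\exp\Big(-c\min\Big\{\Big(\frac{\log n}{\ell}\Big)^{2/3},\ \sqrt{\log n}\Big\}\Big). \]
\item If $\bst$ is $\kappa$-clustered, $1\le\kappa\le n$, then
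\[ R(\bst,\loc)\le R_{PE}(\bst)+Cn\exp\big(-c\min\{\log(n/\kappa),\ \sqrt{\log n}\}\big). \]
\end{enumerate}
\end{thm}
The proof is in Section~\ref{sec:pfupper}.

\begin{rem}
If $\norm{\bst}^2=O(n)$, then $\bst$ is $O(n^{1/3})$-clustered. In the setting of \cite{SV}, part 3) therefore shows that $\loc$ is asymptotically as good as every permutation-equivariant estimator. These include the JS-estimator and the cluster-seeking hybrids built there by splitting at sample means.
\end{rem}

\begin{rem}\label{rem:comp}
The family $\mc G_n$ is too large to search in polynomial time. One may keep only the pairs with $C\ell D^3\le\log\log n$, and use $\bsth_1$ with probability $1/n$ and $\bsth_0$ otherwise. This randomized estimator needs polynomially many arithmetic operations and evaluations of Gaussian functions. The same proofs give Theorem~\ref{thm:upper} for it, with $\log\log n$ in place of $\log n$. That is enough for Theorem~\ref{thm:limit}.
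\end{rem}

\section{The largest attainable range}\label{sec:range}

A wide neighbourhood can act as an address. An oracle that recognizes it can look up the nearby means, which a statistician cannot do. With $e^{D^2}$ observations per unit length, one can resolve means at spacing of order $1/D$ and read about $D^2$ bits from each site. A window of length $\ell$ then carries about $\ell D^3$ bits, and $\log n$ bits suffice for an address. The next theorem turns this count into a lower bound that matches Theorem~\ref{thm:upper}.

\begin{thm}\label{thm:lower}
There is an absolute constant $C_0$ such that, for all large $n$, all $\ell\ge C_0(\log n)^{1/4}$ and every estimator $\bsth$,
\[ \sup_{\bst\in\R^n}\big[R(\bst,\bsth)-R_\ell(\bst)\big]\ge cn\exp\Big(-C\Big(\frac{\log n}{\ell}\Big)^{2/3}\Big). \]
\end{thm}
The proof is in Section~\ref{sec:pflower}. Together, the two theorems give the following.

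\begin{corr}
Let $\mc R(n,\ell)=\inf_{\bsth}\sup_{\bst\in\R^n}[R(\bst,\bsth)-R_\ell(\bst)]$. Then $\mc R(n,\ell_n)=o(n)$ if and only if $\ell_n=o(\log n)$. Moreover, for large $n$ and $C_0(\log n)^{1/4}\le\ell\le c\log n$,
\[ \log\frac{n}{\mc R(n,\ell)}\asymp\Big(\frac{\log n}{\ell}\Big)^{2/3}. \]
Both statements remain true if the infimum is restricted to estimators that dominate the ML-estimator.
\end{corr}

\section{Optimal risk reduction for widely spread means}\label{sec:limit}

Consider a sequence of deterministic vectors $\bst\in[0,T]^n$ along which $T\to\infty$ and $n/T$ has a finite positive limit. Let $U$ be uniform on $[0,T]$. We say that the sequence has \emph{local limit} $\Xi$ if the configuration $\{\theta_i-U\}$ converges in distribution, in the vague topology, to the point process $\Xi$. Multiple points are allowed. These configurations have intensity at most $n/T$, so a local limit always exists along a subsequence. It is stationary and has finite intensity $\lambda$. By the ergodic theorem, almost every realization of a stationary ergodic process, restricted to $[0,T]$, has that process as its local limit.

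Let $Y$ be the perturbation of $\Xi$, and let $w_y$ be the displacement of the point $y\in Y$. Suppose that $\lambda>0$. Let $Y'$ be the perturbation of the reduced Palm version of $\Xi$, which describes the other points as seen from a typical point \cite{Kallenberg}. Let $w_0$ be an independent standard normal variable, and put $\mc N=Y'-w_0$. Campbell's formula states that, for nonnegative measurable $F$,
\begin{equation}\label{eq:campbell}
\E\sum_{y\in Y}F\big(y,\,w_y,\,(Y\setminus\{y\})-y\big)=\lambda\int\E F(u,w_0,\mc N)\,du.
\end{equation}
Thus $\mc N$ is the infinite neighbourhood of a typical observation, and $w_0$ is its error. Define
\begin{equation}\label{eq:J}
J(\Xi):=\lambda\,\E\big[(\E[w_0\mid\mc N])^2\big],
\end{equation}
with $J(\Xi)=0$ if $\lambda=0$. An observer who knows the law of $\Xi$ and sees all of $Y$ has minimum squared error $\lambda-J(\Xi)$ per unit length. A \emph{mixed Poisson} process is a homogeneous Poisson process whose intensity is random and may be zero.

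\begin{thm}\label{thm:limit}
The following statements hold.
\begin{enumerate}
\item Along every sequence with local limit $\Xi$,
\[ \liminf\frac{n-R(\bst,\loc)}{T}\ge J(\Xi). \]
\item Let $\Xi$ be stationary and ergodic with intensity $\lambda\in(0,\infty)$. For any estimators $\bsth$, which may depend on $T$ and on the law of $\Xi$, there is a sequence with local limit $\Xi$ and $n/T\to\lambda$ along which
\[ \limsup\frac{n-R(\bst,\bsth)}{T}\le J(\Xi). \]
\item $J(\Xi)=0$ if and only if $\Xi$ is mixed Poisson.
\end{enumerate}
\end{thm}
The proof is in Section~\ref{sec:pflimit}.

\begin{rem}
In this regime, Theorem~\ref{thm:limit} answers the question of \cite{SV}. If $R(\bst,\loc)/n\to1$, then every subsequential local limit is mixed Poisson. For a Poisson limit, no estimator can guarantee a saving of order $n$. Every other local structure gives such a saving, whether it consists of small clusters, repulsion or periodicity. In the example of Section~\ref{sec:intro}, the saving is of order $n$ for every $r\ge2$ and every $\rho>0$, however much the clusters overlap.
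\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Mathematical preliminaries}

The number $\hat r=[\hat a/\hat b]_D$ maximizes $2\hat ar-\hat br^2$ over $|r|\le D$, provided that $\hat a=0$ whenever $\hat b=0$. Hence, for all real $a,b$ and all $|r|\le D$,
\begin{equation}\label{eq:erm}
(2ar-br^2)-(2a\hat r-b\hat r^2)\le4D|\hat a-a|+2D^2|\hat b-b|.
\end{equation}

Let $I$ be uniform on $\{1,\dots,n\}$ and independent of $\bw$. Let $Z$ be the multiset $\{y_j:j\ne I\}$, and abbreviate $\mc N_I=\mc N_I^\ell(\by)$. Put
\[ \Gamma(w,r)=w^2-(w+r)^2=-2wr-r^2. \]
A permutation-equivariant estimator adds a correction $G(y_i,\{y_j\}_{j\ne i})$ to $y_i$, and its risk is $n-n\,\E\Gamma(w_I,G(y_I,Z))$. The optimal corrections for $R_{PE}$ and $R_\ell$ are therefore $-\E[w_I\mid y_I,Z]$ and $-\E[w_I\mid\mc N_I]$. By Jensen's inequality, clipping either one to $[-D,D]$ raises its risk by at most
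\begin{equation}\label{eq:clip}
n\,\E(|w|-D)_+^2\le C\e n.
\end{equation}
For any event $\mc A$ and any random $r$ with $|r|\le D$, splitting according to whether $|w_I|\le D$ gives
\begin{equation}\label{eq:bad}
\E\big[|\Gamma(w_I,r)|\ind_{\mc A}\big]\le3D^2\,\P(\mc A)+CD^2\e.
\end{equation}

The next two lemmas use the parameters \eqref{eq:params}. The first says that nothing beats the fixed rule \eqref{eq:gcr} in crowded regions. Let $\mc C$ be the event that $\mc N_I$ is crowded.

\begin{lemma}\label{lem:crowded}
For every $\bst$ and every measurable $G$ with $|G|\le D$,
\[ \E\big[\ind_{\mc C}\{\Gamma(w_I,G(y_I,Z))-\Gamma(w_I,g_{cr}(\mc N_I))\}\big]\le CD^2\e. \]
\end{lemma}
The proof is in Appendix~\ref{app:crowded}. The second lemma bounds the information that a window can carry.

\begin{lemma}\label{lem:dom}
There are a probability measure $Q$ and a number $S\le e^{C\ell D^3}$ such that $P_\xi\le SQ$ for every configuration $\xi$ of at most $k$ points in $[-5\ell,5\ell]$.
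\end{lemma}
The proof is in Appendix~\ref{app:dom}.

\subsection{Proof of Lemma \ref{lem:approx}}\label{sec:pfapprox}

Fix $C_1$ in \eqref{eq:params} so that $M\ge S/\e^2$. Let $g^*$ be the optimal $\ell$-local rule, clipped to $[-D,D]$. By \eqref{eq:clip} and Lemma~\ref{lem:crowded}, part 1) follows once we find $g\in\mc G(\ell,D)$ with
\begin{equation}\label{eq:goal}
\E\big[\ind_{\mc C^c}\{\Gamma(w_I,g^*(\mc N_I))-\Gamma(w_I,g(\mc N_I))\}\big]\le CD^2\e.
\end{equation}

\emph{Reduction to bounded patterns.} For each $i$, define
\[ \xi^i=\{\theta_j-y_i:\ j\ne i,\ |\theta_j-y_i|\le5\ell\}. \]
Let $X_i$ be the part of $\mc N_i^\ell(\by)$ contributed by these indices $j$. Given $I$ and $y_I$, the configuration $X_I$ has law $P_{\xi^I}$. Let $\mc B$ be the event that $X_I$ is not crowded and that either $X_I\ne\mc N_I$ or $|\xi^I|>k$. We claim that $\P(\mc B)\le C\e$.

Call $j$ \emph{wild} if $|w_j|>4\ell$. Every neighbour of $i$ that is not wild contributes to $X_i$. Let $\mc U$ be the set of indices $i$ that are not wild and have $X_i$ not crowded. A unit interval contains at most $2K$ of the points $y_i$ with $i\in\mc U$. So any real number is within distance $s$ of at most $2K(2s+1)$ of them. Taking $s=\ell$ around each wild observation, and $s=5\ell$ around each mean, gives
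\[ \#\{i\in\mc U:X_i\ne\mc N_i^\ell(\by)\}\le6K\ell\cdot\#\{\text{wild }j\},\qquad \sum_{i\in\mc U}|\xi^i|\le22K\ell n. \]
Since $\ell\ge D$, it follows that
\[ \P(\mc B)\le(1+6K\ell)\,\P(|w|>4\ell)+22K\ell/k\le C\e. \]

Outside $\mc B$, the event $\mc C^c$ occurs exactly when $X_I$ is not crowded and $|\xi^I|\le k$, and in that case $X_I=\mc N_I$. Obtain $v$ by clipping $-w_I$ to $[-D,D]$ and rounding towards zero to a multiple of $\e/k$. Obtain $\xi$ by rounding the points of $\xi^I$ in the same way. Then $\E|v+w_I|\le C\e$. When $|\xi|\le k$, the laws $P_\xi$ and $P_{\xi^I}$ are within total variation distance $\e$.

Let $q_\xi=dP_\xi/dQ\le S$ if $|\xi|\le k$, and $q_\xi=0$ otherwise. Define functions of a configuration $X$ by
\[ a(X)=\E[v\,q_\xi(X)],\qquad b(X)=\E[q_\xi(X)]. \]
Using \eqref{eq:bad} on $\mc B$, we obtain, for every rule $g$ with $|g|\le D$,
\begin{equation}\label{eq:reduced}
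\Big|\E\big[\ind_{\mc C^c}\Gamma(w_I,g(\mc N_I))\big]-\int_{X\text{ not crowded}}(2ag-bg^2)\,dQ\Big|\le CD^2\e.
\end{equation}

\emph{Sampling the patterns.} Take $M$ independent copies $(v_m,\xi_m)$ of $(v,\xi)$, and put
\[ \tilde a=\frac1M\sum_mv_mq_{\xi_m},\qquad \tilde b=\frac1M\sum_mq_{\xi_m}. \]
Since $\int q_\xi^2\,dQ\le S$, the Cauchy-Schwarz inequality gives
\[ \E\int|\tilde b-b|\,dQ\le\sqrt{S/M}\le\e,\qquad \E\int|\tilde a-a|\,dQ\le D\e. \]
Some realization therefore has $\int(4D|\tilde a-a|+2D^2|\tilde b-b|)\,dQ\le6D^2\e$. Discard its pairs with $|\xi_m|>k$, and let $g$ be the rule \eqref{eq:dict} defined by the others. A ratio of likelihoods does not depend on the dominating measure. So $g=[\tilde a/\tilde b]_D$ for $Q$-almost every configuration that is not crowded. Now \eqref{eq:erm} and \eqref{eq:reduced} give \eqref{eq:goal}.

\emph{Part 2).} A unit interval contains at most $2K$ observations whose neighbourhoods are not crowded. If $\theta_i$ lies in one of the $\kappa$ intervals and $|w_i|\le D$, then $y_i$ lies in one of $\kappa$ intervals of length $2D+1$. Hence
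\[ \P(\mc C^c)\le\frac\kappa n+\P(|w|>D)+\frac{2K(2D+1)\kappa}{n}\le C\e. \]
Apply Lemma~\ref{lem:crowded} to the clipped optimal permutation-equivariant correction, and use \eqref{eq:bad} on $\mc C^c$. With \eqref{eq:clip}, this proves part 2). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pfupper}

Part 1) follows from Lemma~\ref{lem:select} and \eqref{eq:JS}. It implies parts 2) and 3), with a large enough $C$, when $n<n_0$ or when the integer $D$ chosen below is less than $D_0$. Assume that neither occurs.

For part 2), take a small absolute constant $c_1$ and put
\[ D=\big\lfloor c_1\min\{(\log n/\ell)^{1/3},(\log n)^{1/4}\}\big\rfloor,\qquad \ell'=\max\{\lceil\ell\rceil,D\}. \]
Then $\ell'D^3\le(c_1^3+c_1^4)\log n$, so $\mc G(\ell',D)\subset\mc G_n$. As $R_{\ell'}\le R_\ell$, Lemmas~\ref{lem:approx} and~\ref{lem:select} bound the excess risk by $CnD^2e^{-D^2/4}+Cn^{19/20}$. This has the stated form.

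For part 3), use the second part of Lemma~\ref{lem:approx} in the same way, with
\[ \ell=D=\big\lfloor\min\{c_1(\log n)^{1/4},\ (\tfrac17\log(n/\kappa))^{1/2}\}\big\rfloor. \tag*{$\square$} \]

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pflower}

Since $R_\ell$ is nonincreasing in $\ell$, we may assume that $\ell\le\log n$. We choose a large integer $A$, then large constants $B$ and $C_0$, in this order, and finally take $n$ large. Put
\[ q=\big\lceil B(\log n/\ell)^{1/3}\big\rceil,\qquad V=\lceil e^{11q^2}\rceil,\qquad s=\lfloor q\ell/32\rfloor,\qquad p=\lfloor\ell/(10A)\rfloor. \]

\emph{The prior.} A random \emph{shape} is built from an address $(b_1,\dots,b_s)$, uniform on $\{0,\dots,V-1\}^s$, and independent fair bits $\beta_1,\dots,\beta_p$.
\begin{itemize}
\item For $a\le s$, place $V^2b_a$ points at $(2a-1)/q$ and $V^2(V-b_a)$ points at $2a/q$. These points lie in $(0,\ell/16]$.
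\item For $j\le p$, place one point, called a \emph{probe}, at $\lceil\ell/8\rceil+Aj+\beta_j$. The probes lie in $[\ell/8,\ell/4]$.
\item Add the mirror image of every point, and list all the points in uniformly random order. The mirror image of a probe is also called a probe.
\end{itemize}
The result is an exchangeable vector $\bxi$ with sum zero and entries in $q^{-1}\mathbb Z$. Its length is $m=2sV^3+2p\le\ell e^{Cq^2}$. The hypothesis on $\ell$ gives $q^2=O(\sqrt{\log n})$, so $m\le n$. It also gives
\begin{equation}\label{eq:qsmall}
q^2\le4B^2C_0^{-8/3}\ell^2.
\end{equation}
Divide the coordinates into $\lfloor n/m\rfloor$ blocks of length $m$. In each block let the means be $\mu\mathbf 1+\bxi$, with an independent shape $\bxi$ and an independent $\mu\sim N(0,\tau^2)$. Give the remaining coordinates independent $N(0,\tau^2)$ means. We let $\tau\to\infty$ with everything else fixed.

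Within a block, let $\bar y$ and $\bar w$ be the averages of the observations and of the errors. Put $\bz=\by-\bar y\mathbf 1=\bxi+\bw-\bar w\mathbf 1$ and $H(\bz)=\E[\bxi\mid\bz]$. The pair $(\mu,\bar y)$ is independent of $(\bxi,\bz)$. So the Bayes risk of a block tends to
\begin{equation}\label{eq:bayes}
1+\E\norm{H(\bz)-\bxi}^2,
\end{equation}
and that of each remaining coordinate tends to $1$.

Each probe contributes at least an absolute constant $c_0>0$ to $\E\norm{H(\bz)-\bxi}^2$. Indeed, reveal $\bar w$, the ordering, the address, and all bits but the one that moves this probe. That bit is then seen through just two observations with standard Gaussian noise.

\emph{Reading the address.} Let $\nu=1-1/m$, which is the variance of $z_i$ given $\bxi$, and put
\[ \psi(u)=\frac1{2\pi q}\int_{-\pi q}^{\pi q}e^{\nu x^2/2}\cos(xu)\,dx. \]
Then $\E\psi(u+\sqrt\nu\,w)=\sin(\pi qu)/(\pi qu)$, which is $1$ at $u=0$ and vanishes at the other multiples of $1/q$. Thus, given $\bxi$, the statistic $F_a=\sum_i\psi(z_i-(2a-1)/q)$ has mean $V^2b_a$.

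Each site holds at most $V^3$ points, so the conditional densities of the $z_i$ sum to at most $(q+1)V^3$. Plancherel's identity gives $\int(\psi')^2\le\pi^2qe^{\pi^2q^2}$. The map $\bw\mapsto\bw-\bar w\mathbf 1$ is an orthogonal projection. The Gaussian Poincar\'e inequality $\operatorname{Var}F(\bw)\le\E\norm{\nabla F(\bw)}^2$ therefore gives
\[ \operatorname{Var}(F_a\mid\bxi)\le2\pi^2q^2V^3e^{\pi^2q^2}. \]
Let $\hat b_a$ be the integer nearest to $F_a/V^2$. By Chebyshev's inequality, $\P(\hat b_a\ne b_a)\le\delta:=80q^2e^{-q^2}$.

An oracle that knows the list of shapes picks the first one whose address agrees with $(\hat b_a)$ in more than $s/2$ places. If there is none, it picks the first shape. The true address fails the test with probability at most $2\delta$, by Markov's inequality. Any other address is independent of $(\hat b_a)$, and passes with probability at most
\[ 2^sV^{-s/2}\le e^{-q^3\ell/16}\le n^{-2}. \]
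So the oracle picks the right shape with probability at least $1-2\delta-1/n$.

\emph{The oracle's local rule.} Put $\tilde H_i(\bz)=H_i(\bz)$ if $|z_i|\le3\ell/32$. Otherwise let $\tilde H_i(\bz)$ be the probe of the picked shape that is nearest to $z_i$. This map is permutation-equivariant, so it defines an $\ell$-local rule $g$ as follows. If a neighbourhood has exactly $m-1$ points, centre these points together with the observation itself to obtain $\bz$, and use the correction $\tilde H_i(\bz)-z_i$. Otherwise use the correction $0$. The rule depends on the list of shapes, and $|g|\le2\ell$.

As $\tau\to\infty$, the blocks and the remaining coordinates become mutually farther apart than $\ell$, with probability tending to one. Since $g$ is bounded, we may compute its limiting average risk one block at a time. Each remaining coordinate contributes $1$. In a block, let $\mc A$ be the event that $\max_i|w_i-\bar w|<\ell/32$. Then $\P(\mc A^c)\le2me^{-\ell^2/2048}$. For large $C_0$, \eqref{eq:qsmall} shows that $m\ell^2\,\P(\mc A^c)^{1/2}\to0$ as $n\to\infty$. So the event $\mc A^c$ contributes $o(1)$ to all the block losses considered here.

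On $\mc A$, every observation sees its whole block, and the estimate is $\bar y\mathbf 1+\tilde H(\bz)$. Since $\bar w$ is independent of $\bz$ and of all the shapes, the risk of the block is at most
\[ 1+\E\big[\ind_{\mc A}\norm{\tilde H(\bz)-\bxi}^2\big]+o(1). \]
On $\mc A$, the probes are exactly the points with $|z_i|>3\ell/32$, so $\tilde H_i=H_i$ at all other points. At a probe, $|\tilde H_i-\xi_i|\le2|w_i-\bar w|+1$, because every shape has a probe within distance $1$ of $\xi_i$. The error is zero if the shape is right and $|w_i-\bar w|<(A-1)/2$. By the Cauchy-Schwarz inequality, each probe contributes at most
\[ C\big\{\P(|w|\ge(A-1)/2)+2\delta+1/n\big\}^{1/2}\le c_0/2, \]
once $A$, $B$ and $n$ are large.

There are $2p$ probes. Comparing with \eqref{eq:bayes}, the oracle beats the Bayes risk by at least $pc_0-o(1)\ge pc_0/2$ in each block. Since $R_\ell(\bst)\le R(\bst,g)$, averaging over the prior and letting $\tau\to\infty$ gives, for every estimator,
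\[ \sup_{\bst}[R(\bst,\bsth)-R_\ell(\bst)]\ge\Big\lfloor\frac nm\Big\rfloor\frac{pc_0}{2}\ge cne^{-Cq^2}. \tag*{$\square$} \]

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:pflimit}

\emph{Part 1).} We may assume that $\lambda>0$. Fix $\eta>0$. By martingale convergence and $L^2$ approximation, there are $\ell\ge1$, an integer $N$ and a bounded $\ell$-local rule $g$ such that
\[ \lambda\,\E\Gamma(w_0,g(\mc N\cap[-\ell,\ell]))\ge J(\Xi)-\eta. \]
We can take $g$ to vanish on configurations of more than $N$ points, and to be continuous on configurations of each fixed size.

For a point process marked by displacements, let $\Phi$ be the sum of $\Gamma(w_y,g(\cdot))$ over its points $y\in[0,1]$, with $g$ evaluated at the neighbourhood of $y$. The marked processes $\{(y_i-U,w_i)\}$ converge in distribution to $\{(y,w_y):y\in Y\}$. To see this, note that independent marking and bounded displacements preserve convergence, while the points with $|w_i|>x$ have intensity at most $(n/T)\P(|w|>x)$.

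The functional $\Phi$ is almost surely continuous at the limit. It has at most $N+1$ nonzero terms, so its second moment is bounded along the sequence. By \eqref{eq:campbell},
\[ \E\Phi\longrightarrow\lambda\,\E\Gamma(w_0,g(\mc N\cap[-\ell,\ell])). \]
Integrating over $U$ shows that $T\,\E\Phi$ equals $n-R(\bst,g)$, except that observations outside $[1,T]$ receive a weight in $[0,1]$ in place of $1$. With $W=\max_i|w_i|$, at most $(N+1)(2W+3)$ of these observations have a nonzero correction. Each contributes $O(1+W)$, so the difference is $O(\log n)=o(T)$. Finally, Theorem~\ref{thm:upper} gives $R(\bst,\loc)\le R(\bst,g)+o(n)$. Let $\eta\to0$.

\emph{Part 2).} Knowing which observations come from means in $[0,T]$ is extra information, which we remove by softening the ends of the interval. Let $T$ be an integer, and put
\[ \omega(x)=\tfrac\pi2\min\{1,\ \operatorname{dist}(x,[0,T]^c)/\sqrt T\}. \]
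Given $\Xi$ and the displacements, form two independent thinnings. The set $S_1$ keeps the point $x\in\Xi$ with probability $\sin^2\omega(x)$. The set $S_2$ keeps it with probability $\sin^2\omega(y)$, where $y$ is its displaced position. The squared Hellinger distance between these two Bernoulli laws is at most $(\omega(x)-\omega(y))^2$. The sum over all points has expectation
\[ \lambda\,\E\int(\omega(x+w)-\omega(x))^2dx\le\lambda\int(\omega')^2=O(T^{-1/2}). \]
So we may couple the two sets in such a way that $\P(S_1\ne S_2)\to0$.

Order the points using independent uniform tags, and let $\bst$ list the positions in $S_1$. Given $\bst$, their displacements are independent and standard normal. By the ergodic theorem, $n/T\to\lambda$ in probability, and the conditional law of $\{\theta_i-U\}$ converges in probability to the law of $\Xi$. Hence there are events $\mc T$, determined by $\bst$ and with $\P(\mc T)\to1$, on which both convergences hold uniformly.

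Let $\mc F$ be generated by $Y$, together with the tags and the $S_2$-membership of its points. Given $Y$, these extra variables are independent of the displacements. So by \eqref{eq:campbell}, $\E[w_y\mid\mc F]$ is the function $\E[w_0\mid\mc N]$ evaluated at $(Y\setminus\{y\})-y$. Let $\bv$ have components $w_y-\E[w_y\mid\mc F]$ for $y\in S_2$. Then
\[ \E\norm{\bv}^2=(\lambda-J(\Xi))\int\sin^2\omega=(\lambda-J(\Xi))T+o(T). \]
The variables $\norm{\bv}^2/T$ are uniformly integrable, since they are bounded by averages of $T$ identically distributed integrable variables.

On $\mc E=\mc T\cap\{S_1=S_2\}$, the error of any estimator has the form $\bv-\bu$ with $\bu$ measurable with respect to $\mc F$. Since $\E[\bv\mid\mc F]=0$, wherever $\P(\mc E\mid\mc F)\ge\frac12$ we have
\begin{align*}
\E[\ind_{\mc E}\norm{\bv-\bu}^2\mid\mc F]&\ge\E[\ind_{\mc E}\norm{\bv}^2\mid\mc F]-\frac{\norm{\E[\ind_{\mc E^c}\bv\mid\mc F]}^2}{\P(\mc E\mid\mc F)}\\
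&\ge\E[\norm{\bv}^2\mid\mc F]-2\,\E[\ind_{\mc E^c}\norm{\bv}^2\mid\mc F].
\end{align*}
Both $\mc E^c$ and $\{\P(\mc E\mid\mc F)<\frac12\}$ have vanishing probability. Uniform integrability now gives
\[ \E[\ind_{\mc T}R(\bst,\bsth)]\ge(\lambda-J(\Xi))T-o(T). \]
For each $T$, choose $\bst$ in $\mc T$ whose risk is at least this large, up to $o(T)$. These vectors form the required sequence.

\emph{Part 3).} This is the following lemma, proved in Appendix~\ref{app:poisson}. \hfill$\square$

\begin{lemma}\label{lem:poisson}
A stationary point process $\Xi$ of finite intensity has $J(\Xi)=0$ if and only if it is mixed Poisson.
\end{lemma}

\section{Concluding remarks}

The empirical distribution of the means is the right summary only while the means are crowded. Local rules give a benchmark that includes this case and remains attainable over all of $\R^n$, up to range $o(\log n)$, without giving up domination of the ML-estimator. For means spread over a range proportional to $n$, this benchmark gives the optimal risk reduction for every ergodic local limit.

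Our results concern what is statistically possible. The constants, including $n_0$, are very large, and we make no claim about performance at moderate $n$. A practical estimator with similar guarantees would be valuable, as would a polynomial-time one that reaches the full range $\ell=o(\log n)$. We have not matched the constants in the exponent, or determined the rate for $\ell$ below $(\log n)^{1/4}$. Vector-valued means and unknown noise levels are further natural questions.

\appendices

\section{Proof of Lemma \ref{lem:crowded}}\label{app:crowded}

Call $x\in\R$ \emph{rich} if at least $K$ means lie within distance $D$ of $x$.

\emph{Crowded observations are usually rich.} Suppose that the neighbourhood of $y_i$ is crowded but $y_i$ is not rich. Then $[y_i-1,y_i+1]$ holds at least $2K$ observations, and fewer than $K$ of them have $|w_j|\le D-1$. So at least half of them have $|w_j|>D-1$. Some subfamily of these intervals has the same union and covers no point more than twice. The number of such $i$ is therefore at most $4\,\#\{j:|w_j|>D-1\}$. This gives $\P(\mc C,\ y_I\text{ not rich})\le C\e$, and by \eqref{eq:bad} we may restrict attention to rich $y_I$.

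\emph{Leave-one-out laws.} Let $Q_i$ be the law of the multiset $\{y_j:j\ne i\}$. Suppose that $x$ is rich and that $\theta_i$ and $\theta_{i'}$ lie within $D$ of $x$, with $i\ne i'$. We claim that
\begin{equation}\label{eq:loo}
\operatorname{TV}(Q_i,Q_{i'})\le C\e.
\end{equation}
Let $\upsilon$ be the uniform law on $[x-2D,x+2D]$, and let $\rho=4D\phi(3D)$. At least $K-2$ further indices $j$ satisfy $N(\theta_j,1)\ge\rho\,\upsilon$. So the observations other than $y_i$ and $y_{i'}$ can be generated to include $r\sim\operatorname{Bin}(K-2,\rho)$ points that, given $r$, are independent draws from $\upsilon$ and independent of the rest.

The law $Q_i$ is obtained by adding $y_{i'}$ to these observations. Conditioning $y_{i'}$ to lie in $[x-2D,x+2D]$ costs at most $\P(|w|>D)$ in total variation. It then has a density $h\le4D$ with respect to $\upsilon$. The multiset formed by this point and the $r$ uniform points has density $\frac1{r+1}\sum_jh(x_j)$ with respect to the multiset of $r+1$ uniform points. This density has variance at most $4D/(r+1)$. The same argument applies to $Q_{i'}$, with the same reference law. As $\E(r+1)^{-1}\le1/((K-1)\rho)$, we obtain
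\[ \operatorname{TV}(Q_i,Q_{i'})\le2\,\P(|w|>D)+2\sqrt{D/((K-1)\rho)}\le C\e. \]

\emph{Comparison with the kernel rule.} The joint law of $(I,y_I,Z)$ is $n^{-1}\phi(x-\theta_i)\,dx\,Q_i(dZ)$. Let $\theta_{i(x)}$ be a mean nearest to $x$. For rich $x$, replace every $Q_i$ by $Q_{i(x)}$. This changes the expectation in the lemma by at most $CD^2\e$. Here we use \eqref{eq:loo} when $|x-\theta_i|\le D$, and the Gaussian tail otherwise.

Let $f(x)=\sum_i\phi(x-\theta_i)$. Then
\[ \sum_i\phi(x-\theta_i)\,\Gamma(x-\theta_i,r)=2f'(x)r-f(x)r^2. \]
By \eqref{eq:erm}, it remains to bound
\begin{equation}\label{eq:kernel}
\frac1n\int_{x\text{ rich}}\E_{Q_{i(x)}}\big[4D|\hat a-f'(x)|+2D^2|\hat b-f(x)|\big]\,dx,
\end{equation}
where $\hat a$ and $\hat b$ are computed from $Z-x$ as in \eqref{eq:gcr}.

Let $m_+(x)$ and $m_-(x)$ be the integrals of $f$ over $[x,x+\e]$ and $[x-\e,x]$, and let $m=m_++m_-$. Then $\int m=2\e n$. For rich $x$ we have $m(x)\ge2\e K\phi(D+1)\ge\e^{-4}$. Each of $N_\pm$ is a sum of independent indicators, with mean within $1$ of $m_\pm$ and variance at most $m$. Hence
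\[ \E|N_\pm-m_\pm|\le1+\sqrt m\le2\e^2m. \]
Replacing $N_\pm$ by $m_\pm$ in \eqref{eq:kernel} therefore costs at most $CD^2\e$. Finally, $(m_+-m_-)/\e^2$ and $m/(2\e)$ are averages of translates of $f'$ and $f$ by at most $\e$. Their $L^1$ distances from $f'$ and $f$ are at most $\e\norm{f''}_1\le\e n$ and $\e\norm{f'}_1\le\e n$. So \eqref{eq:kernel} is at most $CD^2\e$. \hfill$\square$

\section{Proof of Lemma \ref{lem:dom}}\label{app:dom}

Let $\phi_\nu$ be the $N(0,\nu)$ density, and let $s=1/(2D)$. By Poisson summation, for $\nu\ge\frac14$ and all real $x$,
\[ \Big|s\sum_{z\in s\mathbb Z}\phi_\nu(z-x)-1\Big|\le2\sum_{j\ge1}e^{-2\pi^2D^2j^2}\le\vartheta:=3e^{-19D^2}. \]
We also have $\phi_{1/2}(z-x)\,\phi_{1/2}(u-z)=\phi(u-x)\,\phi_{1/4}(z-\frac{u+x}2)$. Summing over $z$ gives the inequality between measures
\[ N(x,1)\le\frac1{1-\vartheta}\sum_{z\in s\mathbb Z}s\,\phi_{1/2}(z-x)\,N(z,\tfrac12), \]
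in which the weights $s\,\phi_{1/2}(z-x)$ sum to at most $1+\vartheta$.

Suppose that $|x|\le5\ell$. For $|z|>10\ell$, the weight is at most $s\,\phi_{1/2}(|z|-5\ell)$. These bounds do not depend on $x$, and they sum to at most $Ce^{-25D^2}$. So all such sites can be merged into one fixed probability measure with this weight. We have found $L\le C\ell D$ fixed probability measures $\mu_1,\dots,\mu_L$ such that, for every $|x|\le5\ell$,
\[ N(x,1)\le(1+e^{-8D^2})\sum_{j=1}^L\lambda_j(x)\mu_j \]
for some probability vector $(\lambda_j(x))$.

Multiply these inequalities over the points of $\xi$, forget the labels, and restrict to $[-\ell,\ell]$. Since $(1+e^{-8D^2})^k\le e^\ell$, we get $P_\xi\le e^\ell\sum_{\mathbf n}\tilde P_{\mathbf n}$. Here $\mathbf n$ runs over vectors of $L$ nonnegative integers with sum at most $k$, and $\tilde P_{\mathbf n}$ is the law of the restricted configuration formed by $n_j$ independent draws from each $\mu_j$. As $L\ge\ell$, the number of these vectors is
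\[ \binom{k+L}{L}\le\big(e(1+k/L)\big)^L\le e^{C\ell D^3}. \]
Take $Q$ to be the average of the $\tilde P_{\mathbf n}$. \hfill$\square$

\section{Proof of Lemma \ref{lem:select}}\label{app:select}

All inequalities below hold for $n\ge n_0$, uniformly in $\bst$. By convexity,
\[ R(\bst,\loc)\le(1-\tfrac1n)R(\bst,\bsth_0)+\tfrac1nR(\bst,\bsth_1). \]

\emph{The loss estimates.} Let $\Delta_g=\norm{\by+\bu_g-\bst}^2-\norm{\bw}^2=\norm{\bu_g}^2+2\langle\bu_g,\bw\rangle$. Then
\[ \hat\Delta_g-\Delta_g=2\sqrt\alpha\,\langle\bu_g,\bz\rangle-2\langle\bu_g,\by^--\bst\rangle. \]
We have $\norm{\bu_g}\le\sqrt n\log n$. The first term is at most $t/2$ in absolute value when $\norm{\bz}\le2\sqrt n$, which fails with probability at most $e^{-n/2}$. Given $\by^+$, the second term is centred Gaussian with variance at most $8n^{8/5}\log^2n$. Since $\log|\mc G_n|\le n^{1/5}$, the event
\[ \mc E=\Big\{\max_{g\in\mc G_n}|\hat\Delta_g-\Delta_g|\le t\Big\} \]
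satisfies $\P(\mc E^c)\le\exp(-n^{1/4})$. Also, $\max_g|\Delta_g|$ has $L^2$ norm at most $n^2$.

\emph{Domination.} Let $\Delta=\norm{\bsth_0-\bst}^2-\norm{\bw}^2$ and $d=\gap(\bst)$. We have $\Delta\le0$ on $\mc E$, and $\Delta=0$ when $\gap(\by)>2n$. If $d>4n$, then $\gap(\by)\le2n$ forces $\max_i|w_i|>d/4$, which has probability at most $2ne^{-d^2/32}$. Treating $d\le4n$ and $d>4n$ separately, we obtain
\[ \E\Delta\le n^2\,\P(\mc E^c,\ \gap(\by)\le2n)^{1/2}\le\frac{n^{-8}}{3+2d^2}. \]
With probability at least $n^{-6}$, the estimator $\bsth_1$ picks indices that attain $\gap(\bst)$. The vector of contrasts then has expected squared norm at most $3+2d^2$. By \eqref{eq:JS} and Jensen's inequality, it saves at least $1/(3+2d^2)$. No choice of indices increases the risk. Therefore
\[ R(\bst,\loc)-n\le\frac{n^{-8}-n^{-7}}{3+2d^2}<0. \]

\emph{The oracle inequality when $d\le n$.} Here $\P(\gap(\by)>2n)\le2ne^{-n^2/8}$. On $\mc E\cap\{\gap(\by)\le2n\}$ we have $\Delta\le\min_g\Delta_g+2t$, whether or not $\hat\Delta_{\hat g}\le-t$. Hence $\E\Delta\le\min_g\E\Delta_g+2t+1$.

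For a fixed $g$, put $F(\bv)=\norm{\bg(\bst+\bv)}^2+2\langle\bg(\bst+\bv),\bv\rangle$. Then
\[ \E F(\bw)=R(\bst,g)-n,\qquad \E\Delta_g\le\E F(\bw+\sqrt\alpha\,\bz)+2\sqrt\alpha\,n\log n. \]
The $\chi^2$ divergence of the law of $\bw+\sqrt\alpha\,\bz$ from that of $\bw$ is $(1-\alpha^2)^{-n/2}-1\le n^{-1/5}$. The $L^2$ norm of $F(\bw)$ is at most $3n\log^2n$. By the Cauchy-Schwarz inequality, the two expectations of $F$ differ by at most $3n^{9/10}\log^2n$. So $\E\Delta_g\le R(\bst,g)-n+t$. As $R(\bst,\bsth_1)\le n$, the required bound follows.

\emph{The oracle inequality when $d>n$.} Join two indices if their means are within distance $n$. This graph has no three disjoint edges, so a maximal matching covers at most four vertices. The other means are pairwise more than $n$ apart, and each matched vertex is adjacent to at most two of them. Thus all but $12$ vertices are isolated.

An isolated index has an empty neighbourhood unless $\max_j|w_j|>n/4$. Its risk under any $g\in\mc G_n$ is therefore at least $\E(w+g(\emptyset))^2-1/n\ge1-1/n$. Hence $\min_gR(\bst,g)\ge n-13$, and the bound follows from domination. \hfill$\square$

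\section{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}

The case $\lambda=0$ is trivial. If $\Xi$ is mixed Poisson, so is its reduced Palm version. Then $Y'$ is stationary, $\mc N=Y'-w_0$ is independent of $w_0$, and $J(\Xi)=0$.

Conversely, suppose that $\E[w_0\mid\mc N]=0$. For a bounded measurable $F$, put $h(u)=\E F(Y'-u)$. Then $\E F(\mc N-s)=\int h(u)\phi(u-s)\,du$. Its derivative in $s$ is $\E[w_0F(\mc N-s)]=0$. So $\mc N$ is stationary, and \eqref{eq:campbell} becomes
\[ \E\sum_{y\in Y}F(y,Y\setminus\{y\})=\lambda\int\E F(u,\mc N)\,du. \]
It is classical that this forces $Y$ to be mixed Poisson; we recall the argument. Condition on the number $N_x$ of points of $Y$ in $[-x,x]$, and list them in random order. The last display shows that each point is uniform and independent of the others. So, for a nonnegative continuous $f$ supported in $[-x,x]$,
\[ \E\exp\Big(-\sum_{y\in Y}f(y)\Big)=\E\Big(1-\frac1{2x}\int(1-e^{-f})\Big)^{N_x}. \]
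By the ergodic theorem, $N_x/(2x)$ converges almost surely to some $\Lambda$. Letting $x\to\infty$ shows that $Y$ is mixed Poisson, directed by its asymptotic density $\Lambda$.

The expected number of points displaced across $\pm x$ is bounded, so $\Lambda$ is also the asymptotic density of $\Xi$. In particular it is a function of $\Xi$. Conditionally on $\Lambda$, the process $Y$ is therefore Poisson and is still the perturbation of $\Xi$. The conditional $j$th factorial moment measure $\alpha_j$ of $\Xi$ thus satisfies
\[ \alpha_j*\phi^{\otimes j}=\Lambda^j\quad\text{almost everywhere on }\R^j. \]
This bounds the mass of $\alpha_j$ on unit cubes, so $\alpha_j$ is a tempered distribution. The Fourier transform of $\phi^{\otimes j}$ has no zeros, so $\alpha_j$ is $\Lambda^j$ times Lebesgue measure. A Poisson process is determined by its factorial moment measures. Hence $\Xi$ is Poisson given $\Lambda$. \hfill$\square$

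\end{document}
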